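# Arbitrary singlet neutrino sectors and $b-\tau$ unification in the Supersymmetric Standard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A right-handed tau neutrino below the unification scale is known to raise the predicted ratio $m_b/m_\tau$. The one-loop effect is studied here at fixed top mass, for any number of singlet neutrinos with arbitrary masses and Yukawa matrix. It is shown that the effect can have either sign, and that the decrease obeys a closed-form bound which requires no upper limit on the couplings. For small $\tan\beta$ the exact range of the ratio is found. The minimum is given by two singlets coupled to $e$ and $\mu$, and the maximum by one singlet coupled to $\tau$. With superpartners at 3 (10) TeV and no threshold corrections, every singlet sector gives $y_\tau/y_b\ge1.09$ at the unification scale for $5\le\tan\beta\le30\ (40)$.

## 1. Introduction

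The simplest grand unified theories predict

$$y_b(M_G)=y_\tau(M_G)\tag{1}$$

at the scale $M_G$ where the gauge couplings meet. In the minimal supersymmetric standard model (MSSM), present data give instead $y_\tau/y_b=1.31$–$1.35$ at $M_G$, for superpartners at 3–10 TeV and vanishing threshold corrections [1]. The singlet neutrinos of the see-saw mechanism change this number, and their masses and couplings are unknown.

Vissani and Smirnov [2] found that one right-handed neutrino, with $y_\nu=y_t$ at $M_G$, raises the predicted $m_b/m_\tau$ by up to 10–15%. This disfavours (1) at low $\tan\beta$. Brignole, Murayama and Rattazzi [3] reached the same conclusion at two loops. They also proved a one-loop lower bound on $m_b/m_\tau$, valid for arbitrarily large couplings, for one family with $y_\nu=y_t$ at $M_G$ and small $\tan\beta$.

Later studies treated two-family textures with large mixing [4, 5], and selected neutrino spectra without mixing [6]. It is also known that additional Yukawa couplings can lower the infrared fixed point of the top coupling, and so move the unified solutions to larger $\tan\beta$ [7]. These results leave open whether some other singlet sector could restore (1), as happens without supersymmetry [8].

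In this paper all singlet sectors are treated at once. Let $R$ be the factor by which $y_b/y_\tau$ grows between $M_G$ and the low scale, and let $R_g$ be its pure gauge value. Let $\theta$ be the ratio of the low-scale $y_t^2$ to its MSSM quasi-fixed-point value. For small $\tan\beta$ and $\theta\le2/3$ we prove

$$R\ \ge\ R_g\,r(\theta)^{1/6},\qquad r(\theta)=\frac{2\sqrt{4-5\theta}-1}{3}.\tag{2}$$

The only condition on the singlets is that no Landau pole occurs up to $M_G$. Section 3 gives the proof, with the bottom and tau couplings included. Section 4 determines the exact range of $R$.

As in [2], we work at one loop, decouple heavy particles by step functions, and neglect the Yukawa couplings of the charged fermions of the first two families.

## 2. Renormalization group equations with any number of singlets

Add to the MSSM superpotential the terms $-LY_\nu^*\nu^cH_2+\frac12\nu^cM\nu^c$. The number of singlets, the complex matrix $Y_\nu$ and the symmetric matrix $M$ are arbitrary. The inverse and linear see-saw are thus included.

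Choose a scale $Q_0$ between the superpartner scale $M_S$ and the lightest singlet mass. We run upwards in $s=\frac1{2\pi}\log(Q/Q_0)$, with $s=L$ at $M_G$. Put $\alpha_x=y_x^2/4\pi$ for $x=t,b,\tau$. The $3\times3$ matrix $\alpha_\nu=Y_\nu Y_\nu^\dagger/4\pi$ contains only the singlets lighter than $Q$. The matrix $\alpha_e=Y_eY_e^\dagger/4\pi$ has rank one and trace $\alpha_\tau$.

Between thresholds one has [2, 4]

$$\begin{aligned}
\alpha_t'&=(6\alpha_t+\alpha_b+n-G_u)\,\alpha_t,\\
\alpha_b'&=(6\alpha_b+\alpha_t+\alpha_\tau-G_d)\,\alpha_b,\\
\alpha_\tau'&=(4\alpha_\tau+3\alpha_b+n_\tau-G_e)\,\alpha_\tau,\\
\alpha_\nu'&=3\alpha_\nu^2+\tfrac12\{\alpha_\nu,\alpha_e\}+(3\alpha_t+n-G_\nu)\,\alpha_\nu ,
\end{aligned}\tag{3}$$

where $n={\rm Tr}\,\alpha_\nu$ and $n_\tau={\rm Tr}(\alpha_\nu\alpha_e)/\alpha_\tau$. The gauge terms are

$$G_u=\tfrac{16}3\alpha_3+3\alpha_2+\tfrac{13}{15}\alpha_1,\quad G_d=G_u-\tfrac25\alpha_1,\quad G_e=3\alpha_2+\tfrac95\alpha_1,\quad G_\nu=3\alpha_2+\tfrac35\alpha_1 ,$$

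with $\alpha_i'=b_i\alpha_i^2$ and $(b_1,b_2,b_3)=(33/5,1,-3)$. Below $M_G$, $G_u$ is the largest of the four. By *small* $\tan\beta$ we mean the limit $\alpha_b,\alpha_\tau\to0$ at fixed ratio. Throughout, the couplings are assumed finite on $[0,L]$.

Let $n_1\ge n_2\ge n_3\ge0$ be the eigenvalues of $\alpha_\nu$. They are piecewise analytic in $s$. Taking the expectation value of the last equation in an eigenvector, and using $\alpha_e\ge0$, we get

$$n_i'\ge(3n_i+3\alpha_t+n-G_\nu)\,n_i,\qquad n_3\le n_\tau\le n_1 .\tag{4}$$

At a threshold $\alpha_\nu$ gains a positive semidefinite term, so the $n_i$ can only jump upwards. No other property of the singlet sector enters the bounds.

Define

$$I_x(s)=\int_0^s\alpha_x,\quad K_i(s)=\int_0^sn_i,\quad E_x(s)=e^{-\int_0^sG_x},\quad F_x=\int_0^LE_x,\quad \theta=6\alpha_t(0)F_u .\tag{5}$$

From (3), with $R_g^2=E_e(L)/E_d(L)$,

$$R\equiv\frac{(y_b/y_\tau)(Q_0)}{(y_b/y_\tau)(M_G)}=R_g\exp\Big[\frac12\int_0^L(n_\tau-\alpha_t-3\alpha_b+3\alpha_\tau)\,ds\Big].\tag{6}$$

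If (1) holds, $R$ is the predicted $m_b/m_\tau$ at $Q_0$. The top equation has the familiar integrated form [9]

$$e^{-6I_t(s)}=1-6\alpha_t(0)\int_0^sE_u\,e^{I_b+K_1+K_2+K_3}.\tag{7}$$

Without singlets and at small $\tan\beta$, this gives $R=R_0\equiv R_g(1-\theta)^{1/12}$. The quasi-fixed point is $\theta=1$.

The sign of the neutrino effect depends on what is held fixed. Suppose first that $\alpha_{t,b,\tau}$ are fixed at $M_G$, and mark the solution without singlets by a bar. In the downward variable $T=L-s$,

$$\begin{aligned}
\partial_T\log(\bar\alpha_t/\alpha_t)&=-6(\bar\alpha_t-\alpha_t)+(\alpha_b-\bar\alpha_b)+n,\\
\partial_T\log(\alpha_b/\bar\alpha_b)&=-6(\alpha_b-\bar\alpha_b)+(\bar\alpha_t-\alpha_t)+(\bar\alpha_\tau-\alpha_\tau),\\
\partial_T\log(\bar\alpha_\tau/\alpha_\tau)&=-4(\bar\alpha_\tau-\alpha_\tau)+3(\alpha_b-\bar\alpha_b)+n_\tau .
\end{aligned}$$

Each difference is a positive multiple of the corresponding logarithm. The sources and the off-diagonal coefficients are nonnegative, so all three logarithms stay nonnegative (the Kamke–Müller comparison principle [10]). In this sense the sign found in [2] holds for every flavour structure and every $\tan\beta$.

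However, this comparison also lowers the top mass. At fixed $m_t$, the singlets increase $\alpha_t$ at high scales, which by (6) reduces $R$. From now on the couplings are fixed at $Q_0$.

## 3. Lower bound on $m_b/m_\tau$ and the $b-\tau$ unification

Introduce the low-energy quantities

$$\delta=\frac{72}7\,\frac{E_d(L)}{E_u(L)}\,F_u\,\alpha_b(0),\qquad \epsilon=4F_e\,\alpha_\tau(0),\qquad \vartheta=\theta\,(1-\delta)^{-1/6}.\tag{8}$$

*If $\delta<1$ and $\vartheta\le2/3$, then every singlet sector satisfies*

$$\boxed{\,R\ \ge\ R_g\,(1-\delta)^{1/4}\,(1-\epsilon)^{-3/8}\,r(\vartheta)^{1/6}\,}\tag{9}$$

For small $\tan\beta$ this reduces to (2). The proof has three steps.

**(i) The bottom and tau couplings.** Let $x(s)=F_u^{-1}\int_0^sE_u$, which runs from 0 to 1. By (3), both $\alpha_te^{-6I_t}/E_u$ and $\alpha_\tau e^{-4I_\tau}/E_u$ are nondecreasing. Hence $e^{-6I_t}$ and $e^{-4I_\tau}$ are concave functions of $x$. They start at 1 and stay positive, so each is at least $1-x$. Therefore

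$$e^{I_t+I_\tau}\le(1-x)^{-5/12},$$

and the integral of the right side over $x$ is $12/7$. Since $E_d/E_u$ increases, the analogues of (7) give

$$\begin{aligned}
e^{-6I_b(L)}&=1-6\alpha_b(0)\int_0^LE_d\,e^{I_t+I_\tau}\ \ge\ 1-\delta,\\
e^{-4I_\tau(L)}&=1-4\alpha_\tau(0)\int_0^LE_e\,e^{3I_b+\int_0^s n_\tau}\ \le\ 1-\epsilon .
\end{aligned}\tag{10}$$

**(ii) The top and neutrino couplings.** Put

$$u=e^{-3I_t},\qquad w_i=e^{-3K_i},\qquad Z^{-1}=u\,(w_1w_2w_3)^{1/3},$$

and write $p=u(L)$, $q=w_3(L)$. Since $n_\tau\ge n_3$, eqs. (6) and (10) give

$$R\ge R_g\,(1-\delta)^{1/4}(1-\epsilon)^{-3/8}\,(p/q)^{1/6}.\tag{11}$$

It remains to show that $p/q\ge r(\vartheta)$.

We use $V(s)=\int_0^sE_uZ$ as the evolution variable. It removes the anomalous dimension of $H_2$, which is common to the top and to all the neutrinos. (For one family the same cancellation was used in [3], through the ratio $y_t/y_\nu$.) One finds

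$$-\frac{du}{dV}=3\alpha_t(0)\,e^{I_b},\qquad-\frac{dw_i}{dV}=\frac{3n_iw_i}{E_uZ}.\tag{12}$$

By (4), the $s$-derivative of the last expression is at least $G_u-G_\nu\ge0$ times the expression itself, and its jumps are upward. So $u$ and all the $w_i$ are concave in $V$ and lie above their chords. With $v=1-V/V(L)$, this means

$$u\ge U\equiv p+(1-p)v,\qquad w_3\ge W\equiv q+(1-q)v,\qquad w_1,w_2\ge v .\tag{13}$$

Now $F_u=\int Z^{-1}dV$, and (12) gives $1-p\le3\alpha_t(0)e^{I_b(L)}V(L)$. Combining these relations with (10) and (13), we obtain

$$\vartheta\ \ge\ \theta e^{I_b(L)}\ \ge\ \Theta(p,q)\equiv2(1-p)\int_0^1U\,v^{2/3}\,W^{1/3}\,dv .\tag{14}$$

The boundary values are

$$\Theta(p,0)=\tfrac13(1-p)(2+p),\qquad\Theta(p,1)=\tfrac3{20}(1-p)(5+3p).\tag{15}$$

The number $r(\vartheta)$ is the positive root of $\Theta(r,1)=\vartheta$.

Since $\Theta(p,q)\ge\Theta(p,0)$, eq. (14) keeps $p$ away from zero when $\vartheta<2/3$. This is why no cutoff is needed: as the neutrino couplings are increased, they reach a Landau pole while $I_t$ is still bounded.

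**(iii) The inequality $p/q\ge r(\vartheta)$.** First, $\Theta$ decreases strictly in $p$. Indeed,

$$\partial_p\Theta=2\int_0^1\big[(1-p)(1-2v)-p\big]\,v^{2/3}W^{1/3}\,dv<0,$$

because $v^{2/3}W^{1/3}$ increases with $v$.

Next, fix $r=r(\vartheta)$, and note that $r\ge r(2/3)>1/9$. We show that $h(q)=\Theta(rq,q)$ is concave. Write $h=(1-rq)B(q)$ with $B=2\int Uv^{2/3}W^{1/3}dv$, where now

$$U=v+rq(1-v),\qquad W=v+q(1-v).$$

Let $\omega=(v/W)^{2/3}$ and $J=\int_0^1\omega\,v(1-v)\,dv$. Since $U,W\ge v$ and $U\ge rW$,

$$\begin{aligned}
\frac{dB}{dq}&=2\int_0^1\omega\,(1-v)\Big(rW+\frac U3\Big)dv\ \ge\ 2\Big(r+\frac13\Big)J,\\
\frac{d^2B}{dq^2}&=2\int_0^1\omega\,(1-v)^2\Big(\frac{2r}3-\frac{2U}{9W}\Big)dv\ \le\ \frac{8r}9\int_0^1\omega\,(1-v)^2dv .
\end{aligned}$$

The function $(1-v)^2-2v(1-v)$ has zero mean on $[0,1]$ and changes sign once, from positive to negative. Since $\omega$ is nondecreasing, the last integral is at most $2J$. Consequently

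$$\frac{d^2h}{dq^2}=(1-rq)\frac{d^2B}{dq^2}-2r\frac{dB}{dq}\ \le\ 4r\Big(\frac19-r\Big)J\ \le\ 0 .$$

At the ends, $h(0)=2/3\ge\vartheta$ and $h(1)=\vartheta$. Concavity and (14) then give $\Theta(rq,q)\ge\vartheta\ge\Theta(p,q)$. Hence $p\ge rq$, and (9) is proved.

Let us now insert the data. We take $Q_0=M_S$, $M_G=2\cdot10^{16}$ GeV, and the central $\overline{\rm DR}$ couplings of table 2 of [11], with no threshold corrections. The $F_x$ are integrals of elementary functions, evaluated with the five-point Newton–Cotes rule.

| | $M_S=3$ TeV | $M_S=10$ TeV |
|---|---|---|
| $\alpha_1^{-1},\ \alpha_2^{-1},\ \alpha_3^{-1}$ | 56.70, 31.23, 12.44 | 55.91, 31.82, 13.81 |
| $y_t\sin\beta$ | 0.8216 | 0.7841 |
| $10^2y_b\cos\beta,\ 10^2y_\tau\cos\beta$ | 1.293, 1.0287 | 1.216, 1.0335 |
| $F_u,\ F_e,\ R_g$ | 1.934, 3.44, 1.810 | 1.997, 3.35, 1.699 |
| $\theta\sin^2\beta$ | 0.623 | 0.586 |
| $10^4\delta\cos^2\beta,\ 10^4\epsilon\cos^2\beta$ | 2.78, 1.16 | 2.53, 1.14 |

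Dividing (9) by the measured $y_b/y_\tau$ at $M_S$ gives the following lower bounds on $y_\tau/y_b$ at $M_G$, rounded down.

| $\tan\beta$ | 5 | 10 | 20 | 30 | 40 |
|---|---|---|---|---|---|
| $M_S=3$ TeV | 1.13 | 1.15 | 1.14 | 1.09 | not applicable |
| $M_S=10$ TeV | 1.19 | 1.20 | 1.19 | 1.16 | 1.09 |

In each row the value 1.09 holds on the whole interval down to $\tan\beta=5$. The reason is that $(1-\delta)^{1/4}(1-\epsilon)^{-3/8}$ decreases with $\tan\beta$, while $\log\vartheta$ is convex in $\tan^2\beta$ and is larger at the upper end than at $\tan\beta=5$. The more recent input of [1] has a top coupling smaller by about 2%, and lowering $y_t$ strengthens (9).

For comparison, $R_0$ at $\tan\beta=10$ corresponds to $y_\tau/y_b=1.33$ and $1.34$ for the two values of $M_S$. For $M_S=3$ TeV, eq. (2) allows the singlets to lower $R$ by at most about 12%.

If all singlets are heavier than some $M_R$, one can apply (2) with $Q_0=M_R$. Then $\theta$ is replaced by

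$$\theta_R=\frac{\theta\,(1-x_R)}{1-\theta x_R},\tag{16}$$

where $x_R$ is the value of $x$ at $M_R$. For $M_R=10^{10}$ GeV one has $\theta_R=0.31$, and the possible decrease is below 3%.

## 4. The exact range at small $\tan\beta$

Consider all sectors with singlet masses at or above $M_R$ and with $n_1(L)\le A$, where $A>0$ is any chosen perturbativity limit. Set $Q_0=M_R$. The running below $M_R$ is common to all these sectors.

For $k$ singlets of mass $M_R$, coupled with equal strength to $k$ different flavours, the top coupling $a_k$ and the trace $m_k$ of $\alpha_\nu$ obey

$$\begin{aligned}
a_k'&=(6a_k+m_k-G_u)\,a_k, & a_k(0)&=\alpha_t(0),\\
m_k'&=\big[(1+3/k)\,m_k+3a_k-G_\nu\big]\,m_k,\qquad & m_k(L)&=kA .
\end{aligned}\tag{17}$$

*For small $\tan\beta$ and $\theta\le5/8$, the values of $R$ over all these sectors fill exactly the interval $[R_-,R_+]$, where*

$$R_-=R_g\exp\Big[-\frac12\int_0^La_2\Big],\qquad R_+=R_g\exp\Big[\frac12\int_0^L(m_1-a_1)\Big].\tag{18}$$

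*Moreover, $R_-<R_0<R_+$.*

In the charged lepton mass basis, the two ends are realized by $\alpha_\nu\propto{\rm diag}(1,1,0)$ and $\alpha_\nu\propto{\rm diag}(0,0,1)$. By (16), for $\tan\beta\ge5$ the condition on $\theta$ holds for every $M_R\ge M_S$ if $M_S=10$ TeV. It holds for $M_R\ge30$ TeV if $M_S=3$ TeV.

**(i) Problem (17) has a unique solution.** Both functions increase with the initial value $\mu=m_k(0)$. They stay finite on $[0,L]$ for $\mu$ in a bounded interval $[0,\mu_*)$, on which $m_k(L)$ increases continuously and strictly from zero.

Suppose $m_k(L)$ stayed bounded as $\mu\to\mu_*$. Then $m_k$ would be uniformly bounded, since $m_k/E_\nu$ is nondecreasing. By (14), $\int a_k$ is bounded too, and hence so is $a_k$. The solution would then be finite at $\mu_*$ and slightly beyond, a contradiction. So each value of $A$ is reached exactly once. We write $p_k=\exp(-3\int_0^La_k)$.

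**(ii) Comparison with an arbitrary sector.** Let $m=n_1+\dots+n_k$, and define $a$ by

$$a'=(6a+m-G_u)\,a,\qquad a(0)=\alpha_t(0).$$

Since $m\le n$, we have $a\le\alpha_t$. Summing (4) and using $\sum_{i\le k}n_i^2\ge m^2/k$ gives

$$m'\ge\big[(1+3/k)\,m+3a-G_\nu\big]\,m,\qquad m(L)\le kA,\tag{19}$$

with upward jumps only.

Suppose that $a\ge a_k$ and $m>m_k$ at some scale. By (17) and (19), both $a/a_k$ and $m/m_k$ are then nondecreasing from that scale on. This gives $m(L)>kA$, which is excluded. Hence $m\le m_k$ wherever $a\ge a_k$, and there $[\log(a/a_k)]'\le6(a-a_k)$. Since $a(0)=a_k(0)$, Gronwall's inequality yields

$$a(s)\le a_k(s)\quad\text{on }[0,L].\tag{20}$$

**(iii) The lower end.** Take $k=2$ and put $\tilde p=\exp(-3\int_0^La)$. By (20), $\tilde p\ge p_2$. In view of (11), it suffices to prove $p/q\ge\tilde p$. In words, the third eigenvalue raises $R$ through $\alpha_\tau$ at least as much as it lowers $R$ through $\alpha_t$.

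Eq. (7), applied to $a$ and to $\alpha_t$, gives

$$1-\tilde p^{\,2}=\int_p^12u\,w_3^{1/3}\,du .$$

For small $\tan\beta$, (12) shows that $u=U$ exactly. We use $w_3\ge W=1-z$, with $z=(1-q)(1-v)$, together with

$$1-(1-z)^{1/3}\le\tfrac13z+\tfrac23z^2 .$$

The latter holds because the Taylor coefficients of the left side are positive and sum to one. Integration gives

$$\tilde p^{\,2}-p^2\le\frac{(1-q)(1-p)}9\big[1+2p+(1-q)(1+3p)\big]\le(1-q)\Big[\frac18+\frac4{27}(1-q)\Big].\tag{21}$$

We also need a lower bound on $p$. At fixed $p$, $\Theta$ is concave in $q$, so by (15)

$$\Theta(p,q)\ge\tfrac13(2-p-p^2)+\tfrac q{60}(1-p)(5+7p).$$

At the trial value $\hat p=(2+3q)/18<2/7$ one has $(1-\hat p)(5+7\hat p)\ge5$ and $\hat p+\hat p^2\le10/81+q/4$. Thus $\Theta(\hat p,q)\ge152/243>5/8$, and (14) forces $p>\hat p$.

Finally,

$$648\Big\{\hat p^2(1+q)-q^2\Big[\frac18+\frac4{27}(1-q)\Big]\Big\}=(3q-2)^2(12q+1)+6q^3+4(1-q)>0 .$$

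So the right side of (21) is at most $p^2(1-q^2)/q^2$. This gives $\tilde p\le p/q$, and hence $R\ge R_-$.

**(iv) The upper end.** Take $k=1$ and put

$$j(s)=\int_0^s(a_1-a),\qquad d(s)=\int_0^s(m_1-m).$$

By (20), $j$ is nondecreasing. Since $n_\tau\le m$ and $\alpha_t\ge a$, eq. (6) gives $R\le R_+e^{[j(L)-d(L)]/2}$. We must therefore show that $j(L)\le d(L)$.

Integrating (19) twice, downwards from $L$, gives

$$\exp\Big(4\int_s^Lm\Big)\le1+4A\int_s^Lds'\,\exp\Big[-\int_{s'}^L(3a-G_\nu)\Big].$$

For $(a_1,m_1)$ this is an equality. The integrand exceeds its counterpart for $a_1$ by at most the factor $e^{3[j(L)-j(s)]}\ge1$. It follows that

$$d(s)\le c-\tfrac34j(s),\qquad c\equiv d(L)+\tfrac34j(L).$$

Setting $s=0$ shows that $c\ge0$. Since $a/a_1=e^{-6j-d}$,

$$j'=a_1\big(1-e^{-6j-d}\big)\le a_1\big(\tfrac{21}4j+c\big),$$

and therefore

$$j(L)\le\tfrac4{21}\big(p_1^{-7/4}-1\big)\,c .\tag{22}$$

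For the solution $(a_1,m_1)$ one has $w_2=w_3=1$. The argument leading to (14) then gives

$$\theta\ge2(1-p_1)\int_0^1[p_1+(1-p_1)v]\,v^{1/3}dv=\tfrac3{14}(1-p_1)(4+3p_1).$$

For $\theta\le5/8$ this implies $p_1>5/11$, and so $p_1^{-7/4}<4$. Eq. (22) becomes $j(L)\le\frac47c$, which is equivalent to $j(L)\le d(L)$. Hence $R\le R_+$.

The last inequality is strict when $j(L)>0$. Applied to the model without singlets, it gives $R_0<R_+$. Also $R_-<R_0$, because $a_2$ exceeds the MSSM top coupling for $s>0$. Lowering $\mu$ to zero in the two extremal sectors moves $R$ continuously to $R_0$, so every intermediate value occurs. This completes the proof.

## 5. Discussion and conclusions

1. At fixed top mass, singlet neutrinos can either raise or lower the predicted $m_b/m_\tau$. Under the conditions of sect. 4, the flavour structure studied in [2, 3] is the least favourable one for unification. The most favourable one has two degenerate singlets that do not couple to $\tau$. They act on the ratio only by increasing the top coupling.

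2. The favourable effect is bounded by (9), independently of the number, masses, mixings and phases of the singlets, and of any perturbativity limit. At one loop and without threshold corrections, this excludes (1) for $5\le\tan\beta\le30$ at $M_S=3$ TeV, and for $5\le\tan\beta\le40$ at $M_S=10$ TeV.

3. The optimal lower bound is $R_-$. The closed form (2) is weaker, because its proof uses only $G_\nu\le G_u$. It cannot be improved on that information alone. For $G_\nu=G_u$ and the sector $k=2$, the functions $u,w_1,w_2$ are linear in $V$, and $w_{1,2}(L)\to0$ as $A\to\infty$. Then (13) is saturated and $p\to r(\theta)$.

4. Oscillation data and limits on lepton flavour violation were not imposed. They can only narrow the range. The extremal sectors do not require large light-neutrino masses. Giving each singlet a Dirac partner without Yukawa couplings conserves lepton number and leaves (17) unchanged.

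5. Two-loop terms and finite threshold corrections are not bounded here, and two-loop terms matter when the couplings at $M_G$ are large. Supersymmetric thresholds can be included by inserting the corrected couplings in (5) and (8). Eq. (9) gives no information when $\vartheta>2/3$, that is, for $\tan\beta$ below about 3–4 or at the largest values of $\tan\beta$. In the textures of [4, 5] the unified quantities are matrix elements, and the eigenvalues differ at $M_G$. There, (9) gives a lower bound on the required difference.

In conclusion, within the range of validity of (9), the one-loop running induced by singlet neutrinos can reduce the $b-\tau$ mismatch but, for the spectra and values of $\tan\beta$ considered, cannot remove it.
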